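\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The optimal integrability exponent]{The optimal integrability exponent in \\ the second boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $U^{ij}w_{ij}=f$, where $w=(\det D^2u)^{\theta-1}$, with Dirichlet conditions on $u$ and $w$ in dimension $n\ge2$. For $0\le\theta<1/n$ it was solved by Chau-Weinkove when $f$ is bounded and by Le when $f\in L^p$, $p>n$. We prove, for every $\theta<1/n$, that it is solvable for all $f\in L^p$ if and only if $1/p\le 1/n+\theta$. Thus the optimal exponent is $n(n+2)/(2n+2)$ for the affine mean curvature equation and $n$ for Abreu's equation, and both are attained. We also solve the borderline case $\theta=1/n$ in the plane, and in all dimensions when $u$ has affine boundary values and $f\in L^n$. Beyond $\theta=1/n$ unique solvability fails.

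The main tool is a Poincar\'e inequality for the linearized Monge-Amp\`ere operator on arbitrary open sets.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a bounded, uniformly convex domain $\Omega\subset\R^n$ with $\partial\Omega\in C^{3,1}$. Given a convex function $u$, put $d=\det D^2u$, and let $(U^{ij})$ be the cofactor matrix of $D^2u$. For a real parameter $\theta$, let
\begin{equation}\label{w}
w=w(d)=G'(d)=d^{\theta-1}.
\end{equation}
Critical points of $\int_\Omega G(d)-\int_\Omega fu$ satisfy a fourth order equation, whose \emph{second boundary value problem} is
\begin{equation}\label{main}
\begin{split}
U^{ij}w_{ij}={}&f\quad\textrm{in }\Omega,\\
u=\varphi,\quad w={}&\psi\quad\textrm{on }\partial\Omega.
\end{split}
\end{equation}
The value $\theta=1/(n+2)$ gives the prescribed affine mean curvature equation \cite{TW00}, and $\theta=0$ gives Abreu's equation \cite{Ab}. By a \emph{solution} we always mean a function $u\in C^2(\ov\Omega)\cap W^{4,1}(\Omega)$ with $D^2u>0$ on $\ov\Omega$. For $p>n/2$, this class contains every uniformly convex function in $W^{4,p}(\Omega)$.

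Trudinger-Wang \cite{TW05,TW08} posed \eqref{main} in their work on the affine Plateau problem and solved it for bounded $f\le0$. Le \cite{Le13} allowed $f\le 0$ in $L^p$, $p>n$. Chau-Weinkove \cite{CW} removed the sign condition: for $0\le\theta<1/n$ they obtained a solution for every bounded $f$. They also treated $f\in L^p$, $p>n$, with $f^+\in L^q$ for some $q>1/\theta$, and asked for the weakest assumption on $f$ that yields a $W^{4,p}$ solution.

The best answer known to us is due to Le \cite{Le16}: if $0\le\theta<1/n$, then $f\in L^p$ with $p>n$ suffices. For $\theta<0$ he obtained solutions when $\|f^+\|_{L^n}$ is small. He also gave singular radial examples \cite[Remark 1.5]{Le16}, for $\theta<-1/n$ with constant $f$ and for certain other pairs $(\theta,p)$. These show that no exponent below $n$ works for all $\theta\in[0,1/n)$ at once. They do not determine the threshold for a given $\theta \ge -1/n$.

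We show that this threshold is
$$p_\theta=\frac{n}{1+n\theta}\in\Big(\frac n2,\infty\Big],\qquad -\frac1n\le\theta<\frac1n.$$
Our standing assumptions on the data are
\begin{equation}\label{data}
\begin{gathered}
n/2<p<\infty,\qquad f\in L^p(\Omega),\qquad \varphi\in W^{4,p}(\Omega)\cap C^3(\ov\Omega),\\
\psi\in W^{2,p}(\Omega),\qquad \inf_\Omega\psi>0.
\end{gathered}
\end{equation}
The condition $\varphi\in C^3(\ov\Omega)$ is automatic when $p>n$.

\begin{theorem}\label{maintheorem}
Let $-1/n\le\theta<1/n$. If \eqref{data} holds and $f^+\in L^{p_\theta}(\Omega)$, then \eqref{main} has exactly one solution $u$, and $u\in W^{4,p}(\Omega)$.

When $\partial\Omega$ and $\varphi$ are $C^{4,\alpha}$, $\psi$ is $C^{2,\alpha}$ and $f$ is $C^\alpha$ up to the boundary, with $0<\alpha<1$, the solution belongs to $C^{4,\alpha}(\ov\Omega)$.
\end{theorem}

For instance, any function in $L^{4/3}$ can be prescribed as the affine mean curvature of a convex graph over a planar domain, where \cite{Le16} requires $p>2$. For Abreu's equation the theorem allows $f^+\in L^n$, with the negative part of $f$ in any $L^p$, $p>n/2$. For $-1/n\le\theta<0$ no smallness is needed.

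At $\theta=1/n$ the usual lower bound for $d$ breaks down. A different argument gives the following.

\begin{theorem}\label{thmend}
Let $\theta=1/n$ and assume \eqref{data}. Suppose that either
\begin{enumerate}
\item[(a)] $n=2$; or
\item[(b)] $\varphi$ is affine and $f^+\in L^n(\Omega)$.
\end{enumerate}
Then \eqref{main} has exactly one solution $u$, and $u\in W^{4,p}(\Omega)$.
\end{theorem}

The exponents $p_\theta$ and $n/2$, and the range $|\theta|\le1/n$, cannot be improved.

\begin{theorem}\label{thmsharp}
Let $\Omega$ be the unit ball, $\varphi=0$ and $\psi=1$.
\begin{enumerate}
\item[(a)] If $\theta<1/n$, $1\le p\le\infty$ and $1/p>1/n+\theta$, then \eqref{main} has no solution for some nonnegative $f\in L^p(\Omega)$.
\item[(b)] If $\theta\le1/n$, then \eqref{main} has no solution for some nonpositive $f\in L^{n/2}(\Omega)$.
\item[(c)] If $\theta>1/n$, then \eqref{main} has no radial solution for some constant $f$. Hence existence or uniqueness fails.
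\end{enumerate}
\end{theorem}

Together the three theorems give a classification.

\begin{corollary}
Let $\theta\in\R$ and $1<p\le\infty$, with $\theta\neq1/n$ if $n\ge3$. Then \eqref{main} is uniquely solvable for all smooth $\Omega$, $\varphi$, $\psi>0$ and all $f\in L^p(\Omega)$ if and only if
$$\frac1p-\frac1n\le\theta\le\frac1n.$$
If one considers only $\varphi=0$ and bounded $f$, then in every dimension $n\ge2$ unique solvability holds exactly when $|\theta|\le1/n$.
\end{corollary}

\begin{remark}
One case is left open. For $\theta=1/n$ and $n\ge3$ we do not know whether the two assumptions in Theorem \ref{thmend}(b) can be dropped.
\end{remark}

As in \cite{CW,Le16}, the power \eqref{w} can be replaced by a more general function. We prove Theorem \ref{maintheorem} for any smooth positive $w=G'$ on $(0,\infty)$ such that
\begin{enumerate}
\item[(A1)] $d^{1-1/n}w(d)$ is nonincreasing;
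\item[(A2)$_q$] $\displaystyle\liminf_{d\to\infty}d^{1+1/n-1/q}\,w(d)>0$;
\item[(A3)] $d^{1-1/n}w(d)\to\infty$ as $d\to0$,
\end{enumerate}
provided that $f^+\in L^q$, where $n/2<q\le\infty$. The conditions of \cite{CW} are (A1), (A2)$_n$ and (A3). For $-1/n\le\theta<1/n$, the function \eqref{w} satisfies all three with $q=p_\theta$.

The determinant bounds of \cite{CW,Le16} come from Aleksandrov's maximum principle, which needs $f\in L^n$. Estimates for $p>n/2$ are known for the operator $U^{ij}\partial_{ij}$, through the Sobolev inequality of Tian-Wang \cite{TiW} and the work of Le-Nguyen \cite{LN}. However, they presuppose control of $d$ throughout a convex domain, which is what has to be proved here. Our main ingredient, Lemma \ref{poincare}, is a Poincar\'e inequality on an arbitrary open set $E$ that uses no information about $d$ outside $E$. We apply it to the sets where $d$ is close to its maximum or its minimum.

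Theorems \ref{maintheorem}, \ref{thmend} and \ref{thmsharp} are proved in Sections \ref{secmain}, \ref{secend} and \ref{secsharp}, respectively.

We write $C$ and $c$ for large and small positive constants under control, $|E|$ for Lebesgue measure, and $(u^{ij})$ for the inverse of $D^2u$. On $\partial\Omega$, $\nu$ is the outer unit normal, $\II>0$ is the second fundamental form and $U^{\nu\nu}=U^{ij}\nu_i\nu_j$. We fix $\rho\in C^2(\ov\Omega)$ with $\rho=0$ on $\partial\Omega$ and $D^2\rho\ge I$.

\section{Proof of Theorem \ref{maintheorem}}\label{secmain}

Assume (A1), (A2)$_q$ and (A3). By (A1), $w$ is a decreasing diffeomorphism of $(0,\infty)$, and
\begin{equation}\label{double}
w(2t)\le 2^{1/n-1}w(t)\le\tfrac34w(t).
\end{equation}
Existence will follow from the \emph{a priori} estimates below.

\begin{theorem}\label{apriori}
Assume \eqref{data} and $f\le g$, where $0\le g\in L^q(\Omega)$. Every solution $u\in W^{4,p}(\Omega)$ of \eqref{main} satisfies
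$$C^{-1}\le d\le C,\qquad \|u\|_{C^{2,\beta}(\ov\Omega)}+\|w\|_{W^{2,p}(\Omega)}\le C.$$
Here $C$ and $\beta\in(0,1)$ depend only on $n,p,q,\Omega$, the functions $G$ and $g$, and bounds for $\|f\|_{L^p}$, $\|\varphi\|_{C^3}$, $\|\psi\|_{W^{2,p}}$ and $1/\inf\psi$.
\end{theorem}

We start with the Poincar\'e inequality, which does not involve the equation.

\begin{lemma}\label{poincare}
Let $u\in C^2(\Omega)$ with $D^2u>0$. Let $E\Subset\Omega$ be open, and suppose that $d\ge\lambda>0$ on $E$. Then for all $\zeta\in W^{1,2}_0(E)$,
$$\lambda\int_E\zeta^2\le C_n\Big(|E|\int_E d\Big)^{1/n}\int_EU^{ij}\zeta_i\zeta_j,$$
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
By approximation we may take $u$ smooth and $\zeta\in C_c^\infty(E)$. We may also assume that $u$ is defined on $\R^n$, with Hessian bounded below by a positive constant. To arrange this, choose a smooth uniformly convex function $\rho_0$ on $\R^n$ which is negative on $\ov E$ and has $\{\rho_0\le0\}\subset\Omega$. Near $\{\rho_0\le0\}$ replace $u$ by a regularized maximum of $u$ and $k\rho_0$, with $k$ large, and use $k\rho_0$ elsewhere. This does not change $u$ on $E$.

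Now $Du$ is a diffeomorphism of $\R^n$ and $\int_Ed=|Du(E)|$. Let $u^*$ be the Legendre transform of $u$, and set
\begin{equation}\label{b}
b(x,y)=u(x)+u^*(y)-x\cdot y\ge0.
\end{equation}
Fix $h>0$. To a point $x_0$ we attach a section of $u$ and a section of $u^*$:
$$S(x_0)=\{x\mid b(x,Du(x_0))<h\},\qquad S^*(x_0)=\{y\mid b(x_0,y)<h\}.$$

First we show that these cannot both be small:
\begin{equation}\label{mahler}
|S(x_0)|\,|S^*(x_0)|\ge c_nh^n.
\end{equation}
Translate and subtract an affine function so that $x_0=0$, $u(0)=0$ and $Du(0)=0$. Then $S=\{u<h\}$ and $S^*=\{u^*<h\}$. Suppose that $x\cdot y\le h/2$ for all $x\in S$. A point outside $S$ has the form $tx$ with $x\in\partial S$ and $t\ge1$, and there $u(tx)\ge th\ge tx\cdot y$. Hence $u^*(y)\le h/2$. This shows that $S^*\supset\frac h2S^\circ$, where $S^\circ$ is the polar body. By John's lemma, $S-S$ lies in an ellipsoid centered at $0$ of volume at most $(2n)^n|S|$. Since $S\subset S-S$, taking polars gives the Mahler-type bound $|S||S^\circ|\ge (2n)^{-n}|B_1|^2$. This proves \eqref{mahler}.

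Next consider the open set $F=\{x\in E\mid |S^*(x)|>3|Du(E)|\}$. We claim that
\begin{equation}\label{half}
\int_F\zeta^2d\le h\int_EU^{ij}\zeta_i\zeta_j.
\end{equation}
Take a smoothly bounded open set $E'$ with $\operatorname{supp}\zeta\subset E'\Subset E$, and $\chi\in C_c^\infty(F)$ with $0\le\chi\le1$. Let $v\ge0$ solve
$$-u^{ij}v_{ij}=\chi\quad\textrm{in }E',\qquad v=0\quad\textrm{on }\partial E'.$$
We show that $v\le h$ by a contact set argument of the kind used by Cabr\'e \cite{Ca} and Savin \cite{S07} (see \cite{Le18} for the linearized Monge-Amp\`ere setting). Suppose that $\max v>h$. By the maximum principle, the maximum is attained at a point $x_0\in\operatorname{supp}\chi\subset F$. For each $y\in S^*(x_0)$, the function $v-b(\cdot,y)$ is positive at $x_0$ and nonpositive on $\partial E'$, so it has an interior maximum. At that point $D(u-v)=y$ and $D^2(u-v)\ge0$, and the arithmetic-geometric mean inequality gives
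$$\det D^2(u-v)\le d\Big(\frac{u^{ij}(u-v)_{ij}}{n}\Big)^n\le\Big(1+\frac1n\Big)^nd\le3d.$$
The area formula yields $|S^*(x_0)|\le3\int_Ed$, contrary to $x_0\in F$. So $v\le h$. Since $U^{ij}$ is divergence free, for $\ve>0$ we get
$$\int\frac{\chi\zeta^2d}{h+\ve}\le\int\frac{-U^{ij}v_{ij}\,\zeta^2}{v+\ve}
=\int U^{ij}\Big(\frac{2\zeta v_i\zeta_j}{v+\ve}-\frac{\zeta^2v_iv_j}{(v+\ve)^2}\Big)\le\int U^{ij}\zeta_i\zeta_j.$$
Letting $\ve\to0$ and $\chi\uparrow1_F$ proves \eqref{half}.

The proof of \eqref{half} applies equally to $u^*$, the set $Du(E)$ and the function $\zeta\circ Du^*$. Under the substitution $y=Du(x)$ we have $\det D^2u^*\,dy=dx$ and $D_y\zeta=(D^2u)^{-1}D_x\zeta$, so the result reads
\begin{equation}\label{halfdual}
\int_{F^*}\zeta^2\le h\int_Eu^{ij}\zeta_i\zeta_j,\qquad F^*=\{x\in E\mid|S(x)|>3|E|\}.
\end{equation}
Choose $h$ so that $c_nh^n=10|E||Du(E)|$. Then $E=F\cup F^*$ by \eqref{mahler}. Since $d\ge\lambda$ on $E$, \eqref{half} and \eqref{halfdual} give $\lambda\int\zeta^2\le2h\int U^{ij}\zeta_i\zeta_j$.
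\end{proof}

De Giorgi's iteration turns this into a maximum principle.

\begin{lemma}\label{degiorgi}
Let $u\in C^2(\ov\Omega)$ with $D^2u>0$. Let $v\in W^{2,p}(\Omega)$, $p>n/2$, be negative on $\partial\Omega$ and satisfy $-U^{ij}v_{ij}\le g$, with $g\ge0$. Put $E=\{v>0\}$.
\begin{enumerate}
\item[(i)] If $\lambda\le d\le2\lambda$ on $E$ and $n/2<r\le\infty$, then
$$\sup v\le C\lambda^{1/n-1}|E|^{2/n-1/r}\|g\|_{L^r(E)}.$$
\item[(ii)] If $d\ge\lambda$ on $E$ and $n<r\le\infty$, then
$$\sup v\le C\lambda^{-1}\Big(\int_Ed\Big)^{1/n}|E|^{1/n-1/r}\|g\|_{L^r(E)}.$$
\end{enumerate}
The constants depend only on $n$ and $r$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $\mu(t)=|\{v>t\}|$. For $s>0$ let $\zeta=\min\{(v-t)^+,s\}$, which lies in $W^{1,2}_0(\{v>t\})$. Lemma \ref{poincare} and an integration by parts give
$$s^2\mu(t+s)\le\int\zeta^2\le A\mu(t)^\gamma\int U^{ij}\zeta_i\zeta_j\le A\mu(t)^\gamma\int g\zeta.$$
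Here $\gamma=2/n$ and $A=C\lambda^{1/n-1}$ in case (i), while $\gamma=1/n$ and $A=C\lambda^{-1}(\int_Ed)^{1/n}$ in case (ii). Thus
$$s\,\mu(t+s)\le A\|g\|_{L^r(E)}\,\mu(t)^{1+\gamma-1/r}.$$
Set $t_0=0$ and $t_{k+1}=t_k+2A\|g\|_{L^r(E)}(2^{-k}|E|)^{\gamma-1/r}$. By induction, $\mu(t_k)\le2^{-k}|E|$. Hence $\sup v\le\lim t_k$, which is the stated bound because $\gamma>1/r$.
\end{proof}

We will use the following identity several times. If $u,\eta\in C^2(\ov\Omega)$, $\eta=0$ on $\partial\Omega$ and $v\in W^{2,1}(\Omega)$, then
\begin{equation}\label{green}
\int_\Omega vU^{ij}\eta_{ij}=\int_\Omega\eta\,U^{ij}v_{ij}+\int_{\partial\Omega}vU^{\nu\nu}\eta_\nu.
\end{equation}
For smooth $u$ and $v$ this is integration by parts, and the general case follows by approximation. For any solution $u$ we may take $v=w$, since $W^{2,1}\cap L^\infty$ is preserved by smooth compositions. Recall also that $U^{\nu\nu}$ is the determinant of the restriction $D^2u|_T$ to the tangent space of $\partial\Omega$, and that $D^2\eta|_T=\eta_\nu\II$.

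From now on $u$ is as in Theorem \ref{apriori}. The first bound in the next lemma is due to Chau-Weinkove \cite[Lemma 2.2]{CW} and the second to Le \cite[Lemma 2.2]{Le16}. We give a short version of their argument, which also yields the third.

\begin{lemma}\label{mass}
Assuming only \emph{(A1)}, we have
$$\sup_\Omega|u|+\int_\Omega d+\int_\Omega w\tr U\le C.$$
\end{lemma}

\begin{proof}
Let $\tilde u=\varphi+k\rho$, with $k$ fixed so that $D^2\tilde u\ge I$. Put $\eta=u-\tilde u$ and $V=\int_\Omega d$. On $\partial\Omega$ define $P(s)=\det(D^2\tilde u|_T+s\II)$, so that $U^{\nu\nu}=P(\eta_\nu)$. Convexity of $u$ gives $\eta_\nu\ge-C$, and therefore $\psi\eta_\nu P(\eta_\nu)\ge c|\eta_\nu|^n-C$. Applying \eqref{green} to $\tilde u+t\eta$ with $v=1$ and integrating in $t$, we find
\begin{equation}\label{V}
V=\int_\Omega\det D^2\tilde u+\int_0^1\!\!\int_{\partial\Omega}\eta_\nu P(t\eta_\nu)\,dt\le C+C\int_{\partial\Omega}|\eta_\nu|^n.
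\end{equation}
On the other hand, \eqref{green} with $v=w$ says that
\begin{equation}\label{energy}
\int_{\partial\Omega}\psi\eta_\nu P(\eta_\nu)+\int_\Omega wU^{ij}\tilde u_{ij}=n\int_\Omega wd-\int_\Omega f\eta.
\end{equation}
We have $U^{ij}\tilde u_{ij}\ge\tr U\ge nd^{1-1/n}$. By (A1),
$$nwd-\tfrac12w\tr U\le nwd^{1-1/n}\big(d^{1/n}-\tfrac12\big)\le Cd^{1/n}.$$
Aleksandrov's estimate \cite[Lemma 9.2]{GT} gives $\sup|u|\le C+CV^{1/n}$. Inserting these bounds and \eqref{V} into \eqref{energy}, we obtain
$$cV+\frac12\int_\Omega w\tr U\le C+CV^{1/n}.$$
The lemma follows, since $n\ge2$.
\end{proof}

\begin{lemma}\label{det}
We have $C^{-1}\le d\le C$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\delta=\min d$ and $M=\max d$.

If $\frac34w(\delta)\le\sup\psi$, then $\delta\ge c$. Otherwise $v=w-\frac34w(\delta)$ is negative on $\partial\Omega$, and $\{v>0\}\subset\{d<2\delta\}$ by \eqref{double}. Lemma \ref{degiorgi}(i), with right hand side $|f|$ and $r=p$, gives
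\begin{equation}\label{lower}
\delta^{1-1/n}w(\delta)\le C\,|\{d<2\delta\}|^{2/n-1/p}.
\end{equation}
The right hand side is bounded, so $\delta\ge c$ by (A3).

For the upper bound, suppose first that $q<\infty$. We may assume that $\frac43w(M)<\inf\psi$. Then $v=\frac43w(M)-w$ is negative on $\partial\Omega$, and $-U^{ij}v_{ij}=f\le g$. By \eqref{double}, the set $E=\{v>0\}$ lies in $\{d>M/2\}$. Hence $|E|\le C/M$ by Lemma \ref{mass}, and Lemma \ref{degiorgi}(i) gives
\begin{equation}\label{upper}
M^{1+1/n-1/q}\,w(M)\le C\sup_{|E'|\le C/M}\|g\|_{L^q(E')}.
\end{equation}
The right hand side tends to $0$ as $M\to\infty$. So (A2)$_q$ bounds $M$.

Now let $q=\infty$, and put $m(t)=|\{d>t\}|$. Choose $t_0$ so that $w(t_0)<\inf\psi$ and $t^{1+1/n}w(t)\ge c$ for $t\ge t_0$. For such $t$, Lemma \ref{degiorgi}(ii) applied to $v=w(t)-w$ gives
$$w(t)-w(M)\le Ct^{-1}m(t)^{1/n}\le Cw(t)\big(t\,m(t)\big)^{1/n}.$$
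Since $\int_0^\infty m(t)\,dt=\int_\Omega d\le C$, for each $N$ there is $t\in[t_0,e^Nt_0]$ with $t\,m(t)\le C/N$. For a fixed large $N$ we get $w(M)\ge\frac12w(t)\ge\frac12w(e^Nt_0)$, which bounds $M$.
\end{proof}

The remaining steps follow the scheme of Trudinger-Wang. We need two known results, valid for our $\Omega$ and for $\varphi\in C^3(\ov\Omega)$.
\begin{enumerate}
\item[(R1)] If $0<h\in C^\alpha(\ov\Omega)$, $0<\alpha<1$, then the convex solution of $\det D^2u=h$, $u|_{\partial\Omega}=\varphi$, lies in $C^{2,\alpha}(\ov\Omega)$. Its norm is bounded in terms of $n$, $\alpha$, $\Omega$, $\|\varphi\|_{C^3}$, $\inf h$ and $\|h\|_{C^\alpha}$. This is \cite[Theorem 1.1]{TW08}.
\item[(R2)] Let $u\in C^2(\ov\Omega)$ be convex, with $0<\lambda\le d\le\Lambda$ and $u|_{\partial\Omega}=\varphi$. If $p>n/2$ and $0<\alpha<1$, then every $v\in W^{2,n}_{\rm loc}(\Omega)\cap C(\ov\Omega)$ satisfies
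$$\|v\|_{C^\beta(\ov\Omega)}\le C\big(\|v\|_{L^\infty(\Omega)}+\|v\|_{C^\alpha(\partial\Omega)}+\|U^{ij}v_{ij}\|_{L^p(\Omega)}\big),$$
where $\beta>0$ and $C$ depend only on $n,p,\alpha,\lambda,\Lambda,\Omega$ and $\|\varphi\|_{C^3}$. This is \cite[Theorem 1.7]{LN} together with the interior estimate of \cite[Section 2]{LN}. The quadratic separation assumed there holds by \cite[Proposition 3.2]{S13}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{apriori}]
The operator $U^{ij}\partial_{ij}$ is elliptic with continuous coefficients on $\ov\Omega$. By the linear theory \cite[Theorem 9.15 and Lemma 9.17]{GT}, $w$ is the limit in $W^{2,p}$ of solutions of linear problems with smooth data. So (R2) applies to $w$, even when $p<n$. With Lemma \ref{det}, it bounds $w$, and hence $d$, in $C^\beta(\ov\Omega)$. By (R1), $u$ is bounded in $C^{2,\beta}(\ov\Omega)$. The ellipticity and the modulus of continuity of $U^{ij}$ are now under control, and the linear theory bounds $w$ in $W^{2,p}(\Omega)$.
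\end{proof}

Since $p$ may be smaller than $n$, we record why the last two derivatives of $u$ can be recovered.

\begin{lemma}\label{reg}
Let $p>n/2$ and $\varphi\in W^{4,p}(\Omega)$. Suppose that $u\in C^{2}(\ov\Omega)$, $D^2u>0$ on $\ov\Omega$, $u|_{\partial\Omega}=\varphi$ and $w\in W^{2,p}(\Omega)$. Then $u\in W^{4,p}(\Omega)$.
\end{lemma}

\begin{proof}
As $p>n/2$, we have $W^{2,p}\subset W^{1,2p}\cap C(\ov\Omega)$. Thus $\log d\in W^{2,p}$ and $\varphi\in W^{3,2p}$. Difference quotients in the equation $\log\det D^2u=\log d$ and the linear $W^{2,2p}$ estimate give $u\in W^{3,2p}$. Now take difference quotients $\Delta^h$ in $u^{ij}(u_k)_{ij}=(\log d)_k$. The additional term $(\Delta^hu^{ij})u_{kij}$ is a product of two factors bounded in $L^{2p}$, so the linear $W^{2,p}$ estimate gives $u\in W^{4,p}$.

Near $\partial\Omega$, we first flatten the boundary by a $C^{3,1}$ map and use only tangential quotients. Their boundary values are controlled by $\varphi$. At each stage the remaining normal derivatives are read off from the equation.
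\end{proof}

We can now prove existence by the degree argument of \cite{TW05,CW}. Fix $0<\alpha<\min\{1,2-n/p\}$, so that $W^{2,p}(\Omega)$ embeds compactly in $C^\alpha(\ov\Omega)$. For $R>1$ let
$$D=\{v\in C^\alpha(\ov\Omega)\mid \min v>1/R,\ \|v\|_{C^\alpha}<R\}.$$
Given $v\in\ov D$, let $u$ be the solution of $w(\det D^2u)=v$, $u|_{\partial\Omega}=\varphi$, provided by (R1). For $t\in[0,1]$ define $\Phi_t(v)\in W^{2,p}(\Omega)$ by
$$U^{ij}(\Phi_t(v))_{ij}=tf\quad\textrm{in }\Omega,\qquad\Phi_t(v)=t\psi+1-t\quad\textrm{on }\partial\Omega.$$
By (R1) and the linear theory, the image of $(t,v)\mapsto\Phi_t(v)$ is bounded in $W^{2,p}$. So this map is compact. It is continuous because both Dirichlet problems have unique solutions.

By Lemma \ref{reg}, a fixed point of $\Phi_t$ gives a $W^{4,p}$ solution of \eqref{main} with data $(tf,\varphi,t\psi+1-t)$. Theorem \ref{apriori} applies to it with $g=f^+$, uniformly in $t$. So if $R$ is large, no fixed point lies on $\partial D$. Since $\Phi_0\equiv1\in D$, the Leray-Schauder degree of $I-\Phi_t$ on $D$ equals $1$ for all $t$. Hence $\Phi_1$ has a fixed point, and \eqref{main} has a solution in $W^{4,p}(\Omega)$. For H\"older data, Schauder theory gives first $w\in C^{2,\alpha}(\ov\Omega)$ and then $u\in C^{4,\alpha}(\ov\Omega)$.

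It remains to prove uniqueness. We adapt \cite[Lemma 7.1]{TW08} so as to include $\theta=1/n$.

\begin{lemma}\label{unique}
If \emph{(A1)} holds and $f\in L^1(\Omega)$, then \eqref{main} has at most one solution.
\end{lemma}

\begin{proof}
Let $u_0,u_1$ be solutions. Put $\eta=u_1-u_0$, $u_t=u_0+t\eta$ and $A(t)=\int_\Omega G(\det D^2u_t)$. By \eqref{green},
$$A'(1)-A'(0)=\int_{\partial\Omega}\psi\,(U_1^{\nu\nu}-U_0^{\nu\nu})\,\eta_\nu.$$
This is nonnegative, because $D^2u_1|_T=D^2u_0|_T+\eta_\nu\II$. Let
$$B=(D^2u_t)^{-1/2}D^2\eta\,(D^2u_t)^{-1/2},$$
and let $B^\circ$ be its trace-free part. With $d$ and $w$ evaluated at $u_t$,
$$A''(t)=\int_\Omega\Big(w'+\big(1-\tfrac1n\big)\frac wd\Big)d^2(\tr B)^2-\int_\Omega wd\,|B^\circ|^2.$$
Both terms are nonpositive by (A1), so $B^\circ=0$. Thus $D^2u_1=aD^2u_0$ for a positive function $a\in W^{1,1}(\Omega)\cap C(\ov\Omega)$. Symmetry of third derivatives gives $a_k(u_0)_{ij}=a_i(u_0)_{kj}$. Contracting with $u_0^{ij}$, we get $(n-1)a_k=0$. So $a$ is constant, and $a=1$ by the boundary condition on $w$. Hence $\eta$ is affine, and therefore zero.
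\end{proof}

We have proved the following statement, which contains Theorem \ref{maintheorem}.

\begin{theorem}\label{general}
Let $n/2<q\le\infty$, and let $w=G'$ satisfy \emph{(A1)}, \emph{(A2)}$_q$ and \emph{(A3)}. If \eqref{data} holds and $f^+\in L^q(\Omega)$, then the conclusions of Theorem \ref{maintheorem} hold.
\end{theorem}

\begin{remark}
If $n<q<\infty$, Lemma \ref{degiorgi}(ii) gives $w(t)-w(M)\le Ct^{-1-1/n+1/q}$ for large $t$. So (A2)$_q$ may then be replaced by $\limsup_{t\to\infty}t^{1+1/n-1/q}w(t)=\infty$. This holds whenever $G$ is unbounded above, and in particular under the condition $G(d)-dG'(d)\to\infty$ of \cite{Le16}. Thus all the functions $G$ treated there are covered as well.
\end{remark}

\section{The case $\theta=1/n$}\label{secend}

In this section $w=d^{1/n-1}$, so that $\det(wU^{ij})=1$. Condition (A1) holds, and Lemmas \ref{mass} and \ref{unique} apply. Moreover, \eqref{upper} with $q=p$ and $g=|f|$ gives $M^{2/n-1/p}\le C\|f\|_{L^p}$, so $d\le C$.

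Condition (A3) fails. It was used only to bound $\delta=\min d$ from below, so this is the one estimate we have to supply. By \eqref{lower}, we may assume that
\begin{equation}\label{fat}
|E_0|\ge c,\qquad\textrm{where }E_0=\{d<2\delta\}.
\end{equation}

\begin{lemma}\label{plane}
If $n=2$, then $\delta\ge c$.
\end{lemma}

\begin{proof}
Let $k=1+\sup\psi$, $h=(\log(w/k))^+$ and $H=\sup h$. Testing the equation with $h$ gives
$$\int_\Omega wU^{ij}h_ih_j=-\int_\Omega fh\le CH.$$
The $2\times2$ matrix $wU$ has determinant $1$, so its eigenvalues are at least $1/(w\tr U)$. By the Cauchy-Schwarz inequality and Lemma \ref{mass},
$$\int_\Omega h\le C\int_\Omega|Dh|\le C\Big(\int_\Omega wU^{ij}h_ih_j\Big)^{1/2}\Big(\int_\Omega w\tr U\Big)^{1/2}\le CH^{1/2}.$$
But $h\ge H-1$ on $E_0$. By \eqref{fat}, $H\le C$.
\end{proof}

In higher dimensions we regard $d^{1/n}$ as a function of $y=Du$. We will show that it grows at most linearly away from a point where it is nearly minimal. If $\delta$ is very small, this contradicts the identity $\int d^{-1}dy=|\Omega|$. The use of the equation in the Legendre variables goes back to \cite{TW00} and is central in \cite{Le16}.

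\begin{lemma}\label{affine}
If $\varphi=0$ and $f$ is smooth, then $\delta\ge c$. The constant depends only on $n,p,\Omega$ and bounds for $\|f\|_{L^p}$, $\|f^+\|_{L^n}$, $\sup\psi$ and $1/\inf\psi$.
\end{lemma}

\begin{proof}
By Schauder theory $u$ is smooth in $\Omega$. Since $d\le C$, comparison gives $u\ge C\rho$, and so $|Du|\le C$. Put $\xi=-u$.

\emph{Step 1.} We show that
\begin{equation}\label{xi}
\xi\ge c\operatorname{dist}(\cdot,\partial\Omega).
\end{equation}
Let $\eta=e^{k\rho}-1$ with $k$ large. On $\{\rho>-1/k\}$, a set of measure at least $c/k$, we have $\det D^2\eta\ge ck^{n+1}$. Also $|\eta|\le1$ and $U^{\nu\nu}=u_\nu^{n-1}\det\II$. Thus \eqref{green} gives
$$ck^{1/n}\le n\int_\Omega(\det D^2\eta)^{1/n}\le\int_\Omega wU^{ij}\eta_{ij}\le\|f\|_{L^1}+Ck\int_{\partial\Omega}u_\nu^{n-1}.$$
Fixing $k$ large enough, we get $\int_{\partial\Omega}u_\nu^{n-1}\ge c$. Hence
$$n\int_\Omega d=\int_{\partial\Omega}u_\nu^n\det\II\ge c.$$
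As $d\le C$, there is $s\ge c$ such that half of $\int_\Omega d$ comes from points at distance at least $s$ from $\partial\Omega$. At these points $|Du|\le\sup\xi/s$. Their gradient image has measure at least $c$, so $\sup\xi\ge c$. Now \eqref{xi} follows from the concavity of $\xi$.

\emph{Step 2.} Let $\omega=d^{1/n}$ and $v=\xi\omega$. Write
$$\mathcal L\zeta=\partial_i(u^{ij}\zeta_j),\qquad\langle\zeta,\eta\rangle=u^{ij}\zeta_i\eta_j.$$
Since $U^{ij}w_j=-(n-1)u^{ij}\omega_j$, the equation becomes $\mathcal L\omega=-f/(n-1)$. Since $\partial_iu^{ij}=-nu^{ij}\omega_i/\omega$, we also have $\mathcal L\xi=-n-n\langle\omega,\xi\rangle/\omega$. Therefore
\begin{equation}\label{Lv}
\begin{split}
-\mathcal Lv&=\frac{\xi f}{n-1}+n\omega+(n-2)\langle\omega,\xi\rangle\\
&\le C(1+f^+)+(n-2)\frac{\langle v,\xi\rangle}{\xi}.
\end{split}
\end{equation}

Let $\ve\in(0,1)$. For $x\in\Omega$, consider on $\ov\Omega$ the function
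$$Q_x(z)=u(x)-u(z)-Du(z)\cdot(x-z)-\ve v(z).$$
It is negative at $z=x$ and nonnegative on $\partial\Omega$, so its minimum is attained inside. Let $\mathcal C\subset\Omega$ be the set of points that minimize $Q_x$ for some $x\in\Omega$. This set is $\sigma$-compact. We claim that
\begin{equation}\label{contact}
\int_{\Omega\setminus\mathcal C}\xi^{n-2}\le C\ve.
\end{equation}

In the coordinates $y=Du(z)$ we have $Q_x=b(x,y)-\ve v$, with $b$ as in \eqref{b}. At a minimum point $z$, it follows that
$$x=X(z):=z-\ve(D^2u)^{-1}Dv,\qquad D_yX=D^2_yQ_x\ge0.$$
So $DX=(D_yX)D^2u$ has nonnegative eigenvalues at $z$, and its trace is $n-\ve\mathcal Lv$. By the concavity of $\xi$,
$$\ve\langle v,\xi\rangle(z)=(z-x)\cdot D\xi(z)\le\xi(z)-\xi(x).$$
Put $a=(n-2)/n$ and $\tau=\xi(x)/\xi(z)$. From \eqref{Lv} and the arithmetic-geometric mean inequality,
$$(\det DX)^{1/n}\le1+a(1-\tau)+C\ve(1+f^+)\quad\textrm{at }z.$$
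Since $1+a(1-\tau)\le\tau^{-a}$ and $\xi\le C$, we obtain
$$(\xi\circ X)^a(\det DX)^{1/n}\le\xi^a+C\ve(1+f^+)\quad\textrm{on }\mathcal C.$$
Now $X(\mathcal C)=\Omega$. The area formula and Minkowski's inequality give
$$\|\xi^a\|_{L^n(\Omega)}\le\|\xi^a\|_{L^n(\mathcal C)}+C\ve\|1+f^+\|_{L^n(\Omega)},$$
and \eqref{contact} follows.

\emph{Step 3.} By \eqref{fat} and \eqref{xi}, we have $\xi\ge c$ on a subset of $E_0$ of measure at least $c$. By \eqref{contact}, we can fix $\ve\ge c$ so that this subset contains a point $z_0\in\mathcal C$. Say $z_0$ minimizes $Q_x$, and let $y_0=Du(z_0)$. The inequality $Q_x(z_0)\le Q_x(z)$ and the convexity of $u$ give
$$\ve v(z)\le\ve v(z_0)+(z-x)\cdot(Du(z)-y_0).$$
Hence
\begin{equation}\label{lip}
v(z)\le C\big(\delta^{1/n}+|Du(z)-y_0|\big)\quad\textrm{for all }z\in\Omega.
\end{equation}

Let $r=\xi(z_0)/(2\operatorname{diam}\Omega)$, and let $K$ be the convex hull of $y_0$ and $B_r(0)$. Take $y=(1-t)y_0+ty_1\in K$, with $|y_1|<r$ and $0<t\le1$. Let $z$ minimize $u(z)-y\cdot z$ over $\ov\Omega$. Since $z_0$ minimizes $u(z)-y_0\cdot z$, we must have
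$$u(z)-y_1\cdot z\le u(z_0)-y_1\cdot z_0.$$
So $\xi(z)\ge\xi(z_0)/2$. In particular $z\in\Omega$ and $y=Du(z)$. Thus $K\subset Du(\Omega')$, where $\Omega'=\{\xi\ge\xi(z_0)/2\}$. By \eqref{lip},
$$\int_K\frac{dy}{(\delta^{1/n}+|y-y_0|)^n}\le C\int_{\Omega'}v^{-n}\det D^2u=C\int_{\Omega'}\xi^{-n}\le C.$$
The convex set $K$ has volume at least $c$ and diameter at most $C$. Put $K_j=y_0+2^{-j}(K-y_0)$ for $j\ge0$. Whenever $2^{-j}\ge\delta^{1/n}$, the set $K_j\setminus K_{j+1}$ contributes at least $c$ to the integral on the left. Hence $\log(1/\delta)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmend}]
In case (a), Lemma \ref{plane} gives the estimates of Theorem \ref{apriori}, and the degree argument applies unchanged.

In case (b), subtract an affine function so that $\varphi=0$. Extend $f$ by zero and mollify it. This gives smooth $f_k\to f$ in $L^p$ with $\|f_k^+\|_{L^n}\le\|f^+\|_{L^n}$. Lemma \ref{affine} and the degree argument produce solutions $u_k$ that satisfy the estimates of Theorem \ref{apriori} uniformly in $k$. Along a subsequence, $u_k$ converges in $C^2(\ov\Omega)$ and $w_k$ converges weakly in $W^{2,p}(\Omega)$. The limit solves \eqref{main}, and it lies in $W^{4,p}(\Omega)$ by Lemma \ref{reg}.

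In both cases uniqueness is Lemma \ref{unique}.
\end{proof}

\section{Nonexistence of solutions}\label{secsharp}

Like the singular examples of \cite{Le16}, our counterexamples are radial.

\begin{proof}[Proof of Theorem \ref{thmsharp}]
We take $f=f(r)$, where $r=|x|$. If $\theta\le1/n$, any solution is radial by Lemma \ref{unique}. So in all three parts it suffices to exclude radial solutions.

Let $u$ be one, and put $v=u'(r)$. Then $v$ is increasing, $0<v\le Cr$ for $r>0$, and $d=v'(v/r)^{n-1}$. The radial eigenvalue of $U$ is $(v/r)^{n-1}$. Testing $\partial_i(U^{ij}w_j)=f$ with radial functions gives
\begin{equation}\label{ode}
v^{n-1}w'=F(r):=\int_0^rf(t)t^{n-1}dt,\qquad w|_{r=1}=1.
\end{equation}
In this proof we regard $w$ and $d$ as functions of $r$.

(a) Choose $s\in[0,n)$ with $s>1+n\theta$ and $|x|^{-s}\in L^p$. This is possible because $n/p>1+n\theta$; if $p=\infty$, take $s=0$. For $\Lambda>0$ let
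$$f=\Lambda(n-s)(n+1-s)\,r^{-s}.$$
Since $v$ is increasing and $w(0)>0$, \eqref{ode} gives
\begin{equation}\label{wlow}
w(r)\ge\Lambda r^{n+1-s}v(r)^{1-n}.
\end{equation}
In particular $v(1)^{n-1}\ge\Lambda$. Inserting \eqref{wlow} into $v'=(r/v)^{n-1}w^{-1/(1-\theta)}$, we find
$$v^{\kappa-1}v'\le\Lambda^{-1/(1-\theta)}r^{\gamma-1},\qquad\kappa=\frac{1-n\theta}{1-\theta}>0,\quad\gamma=\frac{s-1-n\theta}{1-\theta}>0.$$
Integration over $(0,1)$ gives $v(1)^\kappa\le(\kappa/\gamma)\Lambda^{-1/(1-\theta)}$. The two bounds on $v(1)$ are incompatible when $\Lambda$ is large.

(b) Let $f=-r^{-2}(\log(e/r))^{-m}$, with $m=2$ if $n=2$ and $m=1$ if $n\ge3$. Then $f\in L^{n/2}$, and $-F(r)\ge cr^{n-2}/\log(e/r)$. Since $v\le Cr$, \eqref{ode} gives $-w'\ge c/(r\log(e/r))$. So $w$ is unbounded near the origin, a contradiction.

(c) Suppose first that $1/n<\theta<1$, and let $f=-\Lambda<0$. Then $w$ decreases and $d$ increases with $r$. From $v^n=n\int_0^r d(t)\,t^{n-1}dt$ we get $v\le rd^{1/n}$. By \eqref{ode},
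$$-w'\ge\frac\Lambda n\,r\,w^k,\qquad k=\frac{n-1}{n(1-\theta)}>1.$$
Dividing by $w^k$ and integrating gives $\Lambda/(2n)\le1/(k-1)$. This is false for large $\Lambda$.

If $\theta=1$, then $w\equiv1$ and there is no solution with $f\neq0$. If $\theta>1$, let $f=\Lambda>0$. Then $w$ increases with $r$, so $w\le1$, $d\le1$ and $v\le r$. Now \eqref{ode} gives $1>w(1)-w(0)\ge\Lambda/(2n)$, which is again false for large $\Lambda$.
\end{proof}

\end{document}
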